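\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Cycle symmetries and large deviations of circulations for all irreducible Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia, Jiang and Qian proved a large deviation principle for the empirical circulations of finitely many cycles of a recurrent Markov chain, assuming that the cycles share a state and that the chain starts there. We treat all cycles at once, for every irreducible chain on a countable set, in discrete or continuous time. The principle holds from every state and from the stationary distribution. For a general initial distribution, we give a necessary and sufficient condition. We compute the rate function in terms of the intersection pattern of the cycles and determine all its permutation symmetries. The generalized Haldane equality is also extended to arbitrary families of cycles.

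\medskip\noindent
\textbf{Keywords}: circulation, Haldane equality, large deviations, heaps of cycles, fluctuation theorems\\
\textbf{Classifications}: 60F10, 60J10, 60J27, 05A15
\end{abstract}

\section{Introduction}
The trajectory of a Markov chain can be split into cycles by erasing each loop as soon as it closes. If $N^c_t$ is the number of times that the cycle $c$ has been erased by time $t$, then $J^c_t=N^c_t/t$ is called the empirical circulation of $c$. The limits of these quantities decompose the stationary probability flux and the entropy production. See \cite{QQ,JQQ} for this theory and \cite{WJ} for a recent survey.

The fluctuations of circulations were studied by Jia, Jiang and Qian \cite{JJQ}. Two cycles are called similar if they have the same set of states. Extending an identity from enzyme kinetics \cite{QX,Ge}, these authors showed that the time needed to form one of several similar cycles is independent of which one is formed. This is their generalized Haldane equality. They then proved a large deviation principle for $(J^{c_1}_t,\dots,J^{c_r}_t)$, and a symmetry of its rate function under the exchange of two similar cycles \cite[Theorems 5 and 6]{JJQ}. Their proof uses a renewal structure. It requires that the chain be recurrent, that $c_1,\dots,c_r$ share a state, and that the chain start from that state. The rate function is not computed.

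Later work has mostly concerned finite chains. For these, the existence of a large deviation principle follows by applying the classical theory to the loop-erased path, and the problem is to find the rate function. Jiang, Wu and Jia \cite{JWJ} solved this problem for discrete-time chains on a ring. They also state the finite-time symmetry between similar cycles for general finite chains. For a cycle and its reversal, such a relation was derived by Polettini, Falasco and Esposito \cite{PFE} without assuming a common state. Pietzonka, Guioth and Jack \cite{PGJ} obtained related exact laws for a different way of counting cycles. On infinite state spaces, large deviation principles for edge flows were proved under compactness conditions in \cite{BFG,JJW}. These do not contract to circulations, because the edge flows do not determine the erased cycles.

In this paper, we study the whole vector $J_t=(J^c_t)_c$, with the product topology, and assume only that the chain is irreducible. It may be transient or even explosive. Two numbers govern the answer. The first, $\kappa$, is the best exponential moment of return times to finite sets. The second, $\alpha$, is the best exponential moment of hitting times of finite sets from the initial distribution. We prove that $J_t$ satisfies a large deviation principle if and only if either $\alpha\geq\kappa$ or the distributions of these hitting times have no gaps on the exponential scale (Theorem \ref{LDP}). The inequality $\alpha\geq\kappa$ always holds for a fixed or stationary start.

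We also compute the rate function (Theorem \ref{formula}). Let $\gamma^c$ be the product of the transition rates along $c$, and let $q_i$ be the exit rate from $i$. For finitely supported $x\geq0$, the continuous-time formula is
\[
I(x)=\sup_{s>-\min\{\alpha,\kappa\}}\Big\{\sum_c x_c\sum_{i\in c}\log(s+q_i)-s\Big\}-\sum_c x_c\log\gamma^c-h(x),
\]
and these values determine $I$ everywhere. The entropy $h$ does not involve the rates. It depends only on which cycles intersect, through the region that Shearer \cite{Sh} found for the Lov\'asz local lemma. From the formula we obtain all permutation symmetries of $I$ (Theorem \ref{symmetry}). When the exit rates are distinct, these are exactly the permutations of similar cycles. We also remove the restrictions on the family and the initial distribution from the generalized Haldane equality, and prove a converse (Theorem \ref{Haldane}).

In place of the renewal structure, we use Viennot's encoding of a path by its loop erasure and a heap of cycles \cite{CF,Vi}. Helmuth \cite{He} used this encoding to study walks weighted by their erased loops. Our lower bound follows the familiar strategy of approximating a convergence parameter from below; compare \cite{dAN}. The last section contains applications to fluctuation theorems and to enzyme kinetics.

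\section{Definitions of cycles and heaps of cycles}
Let $X$ be an irreducible Markov chain on a finite or countable set $\mathbb{S}$ with at least two states, and let $\nu$ be its initial distribution. We describe $X$ by its embedded chain $\bar X$, with transition matrix $(p_{ij})$, and by the law $\psi_i$ of the holding time at $i$.
\begin{itemize}
\item In discrete time, $\bar X=X$ and $\psi_i=\delta_1$. We put $d_i(s)=e^s$.
\item In continuous time, $q_i=\sum_{j\neq i}q_{ij}\in(0,\infty)$, $p_{ij}=q_{ij}/q_i$ for $j\neq i$, and $\psi_i$ is exponential with rate $q_i$. We put $d_i(s)=s+q_i$. If the chain explodes, it is stopped at the explosion time.
\end{itemize}
In both cases, $t$ is a real parameter and $0=S_0<S_1<\cdots$ are the times of the steps. Recurrence and transience refer to $\bar X$. The letter $A$ denotes a finite nonempty set of states, and
\[
\tau_A=\inf\{S_m:m\geq0,\ \bar X_m\in A\},\qquad \tau_A^+=\inf\{S_m:m\geq1,\ \bar X_m\in A\},
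\]
with $\inf\emptyset=\infty$. We use the convention $0\cdot\infty=0$.

A \emph{path} is a sequence $\omega=(\omega_0,\dots,\omega_m)$, $m\geq0$, with $p_{\omega_{k-1}\omega_k}>0$ for all $k$. It is \emph{self-avoiding} if its states are distinct. A \emph{cycle} $c=(i_1,\dots,i_k)$ is a path $(i_1,\dots,i_k,i_1)$ through $k\geq1$ distinct states, considered up to rotation. Its \emph{strength} $\gamma^c$ is the product of the transition probabilities along it in discrete time, and the product of the rates in continuous time. Thus $\gamma^c>0$.

In set operations, we identify paths and cycles with their sets of states. Let $\C$ be the set of all cycles and $\C_A$ the finite set of cycles contained in $A$. Cycles with the same set of states are \emph{similar}. If $\K$ is the similarity class of $c$, we put $\pi_c=\gamma^c/\sum_{c'\in\K}\gamma^{c'}$.

\begin{definition}
The \emph{loop erasure} of a path is defined step by step, starting from $(\omega_0)$. Suppose that it currently equals $(i_1,\dots,i_k)$ and that the next state is $j$. If $j\notin\{i_1,\dots,i_k\}$, then $j$ is appended. If $j=i_l$, then the loop erasure becomes $(i_1,\dots,i_l)$ and the step \emph{forms} the cycle $(i_l,\dots,i_k)$.

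Let $N^c_t$ be the number of steps of $\bar X$ up to time $t$ that form $c$. We write $N_t=(N^c_t)_{c\in\C}$, $N^A_t=(N^c_t)_{c\in\C_A}$ and $J_t=N_t/t$.
\end{definition}

This is the usual count \cite{JQQ,JWJ}. In \cite{JJQ}, the erasure is restarted whenever the cycle in question is formed. The two counts agree when the chain starts on that cycle, as it does in the large deviation theorems of that paper.

Each formation of $c$ uses up a holding period at any given $i\in c$. Hence $N^c_t$ is at most $t$ in discrete time, and is stochastically smaller than a Poisson variable of mean $q_it$ in continuous time. Throughout, $\lambda$ denotes a \emph{finitely supported} vector in $\R^\C$, and $e_c$ denotes a coordinate vector. H\"older's inequality gives a constant $C(\lambda)<\infty$, independent of $\nu$ and $t$, such that
\begin{equation}\label{moment}
E_\nu e^{\lambda\cdot N_t}\leq e^{C(\lambda)t}.
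\end{equation}

\begin{definition}
A \emph{heap} is a finite word in the alphabet $\C$, considered up to exchanges of adjacent disjoint cycles. Heaps are multiplied by concatenation. The occurrences of letters are called \emph{pieces}. They carry the partial order generated by placing each piece below every later piece that it meets. The maximal pieces are called \emph{tops}. For $V\subset\mathbb{S}$, let $\Hp_V$ be the set of heaps all of whose tops meet $V$. It contains the empty heap. We write $\Hp_i$ for $\Hp_{\{i\}}$.
\end{definition}

The words representing a heap are the linear extensions of its order \cite{Vi}. Thus a downward closed set of pieces gives a factorization $H=H_1H_2$, in which every top of $H_2$ is a top of $H$. In particular, let $H_1$ consist of the pieces that meet $A$ and all pieces below them. For $H\in\Hp_V$, this gives
\begin{equation}\label{split}
H=H_1H_2,\qquad H_1\in\Hp_A,\qquad H_2\in\Hp_V,\qquad\text{no piece of $H_2$ meets $A$}.
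\end{equation}

The heap of a path is the product of the cycles that it forms, in chronological order. The following bijection is due to Viennot \cite[Proposition 6.3]{Vi}; see also \cite{He}. We include a proof because we need the description of the last step.

\begin{lemma}\label{bijection}
The map sending a path to its loop erasure $\eta$ and its heap $H$ is a bijection onto the pairs with $\eta$ self-avoiding and $H\in\Hp_\eta$. The last step forms $c$ if and only if $c$ meets $\eta$ exactly in the last state of $\eta$ and $H=H'c$ with $H'\in\Hp_{\eta\cup c}$.
\end{lemma}

\begin{proof}
The tops of $H'c$ are $c$ and the tops of $H'$ that are disjoint from $c$. It follows that each step of the erasure preserves the condition $H\in\Hp_\eta$. By induction on the total number of edges, it suffices to show that every pair with at least one edge arises in one step from exactly one pair.

Write $\eta=(i_1,\dots,i_k)$ and $\eta^-=(i_1,\dots,i_{k-1})$. An appending step can lead to $(\eta,H)$ only if $H\in\Hp_{\eta^-}$. A step forming $c$ can do so only if $c$ is a top of $H$ with $c\cap\eta=\{i_k\}$. Exactly one of these two situations occurs.

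In the first, $k\geq2$ and the predecessor is $(\eta^-,H)$. In the second, $c$ is unique because distinct tops are disjoint. Write $c=(i_k,j_1,\dots,j_l)$ and $H=H'c$. Then $H\in\Hp_\eta$ is equivalent to $H'\in\Hp_{\eta\cup c}$, and the predecessor is $((i_1,\dots,i_k,j_1,\dots,j_l),H')$.
\end{proof}

We finally attach to each path a measure on $[0,\infty)$:
\[
\mu_\omega=P_{\omega_0}\big((\bar X_0,\dots,\bar X_m)=\omega,\ S_m\in\cdot\,\big)
=p_{\omega_0\omega_1}\cdots p_{\omega_{m-1}\omega_m}\,\psi_{\omega_0}*\cdots*\psi_{\omega_{m-1}}.
\]
This also defines $\mu_c$ for a cycle, and $\mu_c/\gamma^c$ depends only on the set of states of $c$. Let $\mu_H$ be the convolution of the measures $\mu_c$ over the pieces of $H$. Write $\hat\mu(s)=\int e^{-st}\mu(dt)$. If $\omega$ corresponds to $(\eta,H)$, then
\begin{equation}\label{weight}
\mu_\omega=\mu_\eta*\mu_H,\qquad w_c(s):=\hat\mu_c(s)=\frac{\gamma^c}{\prod_{i\in c}d_i(s)},
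\end{equation}
where $w_c(s)=\infty$ if $d_i(s)\leq0$ for some $i\in c$.

Let $r_a(t)=P_a(\tau_A^+>t)$ for $t\geq0$, and $r_a(t)=0$ for $t<0$. Cycles in $\C_A$ are formed only by steps that land in $A$, and there are almost surely finitely many such steps up to time $t$. Decomposing at the last visit to $A$, we obtain
\begin{equation}\label{last}
P_\nu(N^A_t=n,\ \tau_A\leq t)=\sum_{a\in A}\ \sum_{\substack{\omega\text{ ends at }a\\ N^A(\omega)=n}}\nu(\omega_0)\,(\mu_\omega*r_a)(t).
\end{equation}
Here $N^A(\omega)$, also written $N^A(H)$, counts the pieces of each type $c\in\C_A$ in the heap $H$ of $\omega$.

\section{Generalized Haldane equalities for arbitrary families of cycles}
Let $\F\subset\C$ be any family, finite or infinite. Let $T_m$ be the time at which a member of $\F$ is formed for the $m$-th time, and let $\xi_m$ be that member. We put $T_m=\infty$ if there is no such time.

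\begin{theorem}\label{Haldane}
Let $c,c'\in\F$. If $c$ and $c'$ are similar, then for all $\nu$, $m\geq1$ and $t\geq0$,
\begin{equation}\label{Haldaneeq}
\frac{P_\nu(T_m\leq t,\ \xi_m=c)}{\gamma^c}=\frac{P_\nu(T_m\leq t,\ \xi_m=c')}{\gamma^{c'}}.
\end{equation}
Conversely, if \eqref{Haldaneeq} holds for $m=1$, all $t$ and all starting states, then $c$ and $c'$ are similar.
\end{theorem}

\begin{remark}
Theorems 1--4 of \cite{JJQ} treat $m=1$ for a recurrent chain and a finite family, in two situations. Either all members of the family are similar, or they all contain the starting state.
\end{remark}

\begin{proof}
By Lemma \ref{bijection} and \eqref{weight},
\[
P_\nu(T_m\leq t,\ \xi_m=c)=\sum_\eta\sum_{H'}\nu(\eta_0)\,(\mu_\eta*\mu_{H'}*\mu_c)([0,t]).
\]
Here $\eta$ runs over the self-avoiding paths that meet $c$ exactly in their last state, and $H'$ over the heaps in $\Hp_{\eta\cup c}$ with exactly $m-1$ pieces from $\F$. Both ranges, as well as $\mu_c/\gamma^c$, depend only on the set of states of $c$. This proves \eqref{Haldaneeq}.

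Now suppose that $c$ and $c'$ are not similar, and that $k=|c|\leq|c'|$. Then some $i\in c$ satisfies $|c'\cup\{i\}|>k$. Starting from $i$, the chain may go straight around $c$, in which case $\xi_1=c$ and $T_1=S_k$. To form $c'$, it must complete a holding period at every state of $c'\cup\{i\}$. In discrete time, \eqref{Haldaneeq} therefore fails at $t=k$. In continuous time, as $t\downarrow0$, its left side is at least a positive multiple of $t^k$, while its right side is $O(t^{k+1})$.
\end{proof}

The same idea describes the counts at a fixed time. For finite chains, the resulting exchange symmetry appears in \cite{PFE} for reversed cycles and is stated in \cite[Section 4.2]{JWJ} for similar cycles.

\begin{theorem}\label{multinomial}
For each similarity class $\K$, let $M^\K_t=\sum_{c\in\K}N^c_t$. Under any $P_\nu$, conditionally on all the variables $M^\K_t$, the vectors $(N^c_t)_{c\in\K}$ are independent and multinomial with parameters $M^\K_t$ and $(\pi_c)_{c\in\K}$.
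\end{theorem}

\begin{proof}
It suffices to treat the classes contained in $\C_A$, and then let $A$ increase to $\mathbb{S}$. On $\{\tau_A>t\}$, all the counts in question vanish. On the complement, we write \eqref{last} as a sum over pairs $(\eta,H)$.

For fixed $\eta$, group together the heaps that differ only by replacing pieces in $\C_A$ with similar cycles. Such replacements preserve the order, and hence membership in $\Hp_\eta$. The pieces from one class $\K$ are totally ordered. Therefore the members of a group correspond bijectively to the choices, for each $\K$, of a word of a given length in the alphabet $\K$. Within a group, $\mu_H$ equals $\prod_{c\in\C_A}\pi_c^{N^c(H)}$ times a fixed measure. Counting the words with prescribed numbers of letters gives the multinomial laws.
\end{proof}

\section{Large deviations and fluctuations of all empirical circulations}

\subsection{Preliminaries}
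We give $\R^\C$ the product topology. Its dual consists of the finitely supported vectors. We say that $J_t$ satisfies a \emph{large deviation principle} (LDP) if there is a lower semicontinuous $I:\R^\C\to[0,\infty]$ such that, for all Borel sets $\Gamma$,
\[
-\inf_{\Gamma^\circ}I\leq\liminf_{t\to\infty}\frac1t\log P_\nu(J_t\in\Gamma)\leq\limsup_{t\to\infty}\frac1t\log P_\nu(J_t\in\Gamma)\leq-\inf_{\bar\Gamma}I.
\]
The rate function $I$ is \emph{good} if its level sets are compact. A star denotes the Legendre--Fenchel transform.

\begin{definition}
With $\sup\emptyset=0$, let
\begin{align*}
\kappa&=\sup\{a>0:\text{ for some $A$, }E_ie^{a\tau_A^+}<\infty\text{ for all }i\in A\},\\
\alpha&=\sup\{a>0:\text{ for some $A$, }E_\nu e^{a\tau_A}<\infty\}.
\end{align*}
\end{definition}

If $\kappa>0$, the chain is positive recurrent. Let $R_A$ be the restriction of $\sum_{i\in A}P_i(\tau_A^+\in\cdot\,)$ to $[0,\infty)$. If $E_ie^{a\tau_A^+}<\infty$ for all $i\in A$, then irreducibility and the strong Markov property give the same for all $i\in\mathbb{S}$. This property persists when $A$ is enlarged. Consequently,
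\begin{equation}\label{kappa}
\text{if }s>-\kappa,\text{ then }\hat R_A(s)<\infty\text{ for all sufficiently large }A.
\end{equation}
It also follows that $\kappa\leq\inf_iq_i$ in continuous time, so every $w_c(s)$ is finite for $s>-\kappa$. For a finite chain, $\kappa=\min_iq_i$ in continuous time and $\kappa=\infty$ in discrete time.

\begin{definition}
For a finite family $\F\subset\C$, let
\[
D_\F(z)=\sum_{F}(-1)^{|F|}\prod_{c\in F}z_c,\qquad
\mathcal{R}_\F=\{z\in(0,\infty)^\F:D_\G(z)>0\text{ for all }\G\subset\F\},
\]
where $F$ runs over the subfamilies of $\F$ with pairwise disjoint members, including the empty one. If $x\geq0$ has support $\F$, its \emph{heap entropy} is
\[
h(x)=\inf_{z\in\mathcal{R}_\F}\Big\{-\sum_{c\in\F}x_c\log z_c\Big\},\qquad h(0)=0.
\]
\end{definition}

The set $\mathcal{R}_\F$ is Shearer's region for the intersection graph of $\F$ \cite{Sh,SS}. Call $B\subset\mathbb{S}$ \emph{connected} if $|B|\geq2$ and any state of $B$ can be reached from any other by a path in $B$. Every finite set lies in a finite connected set.

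\begin{definition}
For finite connected $B$, let $\Lambda_B(\lambda)$ be the largest real solution $s$ of
\begin{equation}\label{polynomial}
\sum_{F}(-1)^{|F|}\prod_{c\in F}\gamma^ce^{\lambda_c}\prod_{i\in B\setminus\bigcup F}d_i(s)=0,
\end{equation}
where $F$ runs over the subfamilies of $\C_B$ with pairwise disjoint members. For $\theta\in[0,\infty]$, let
\[
\Lambda(\lambda)=\sup_B\Lambda_B(\lambda),\qquad
I_\theta(x)=\sup_\lambda\big\{\lambda\cdot x-\max\{\Lambda(\lambda),-\theta\}\big\}.
\]
\end{definition}

Equation \eqref{polynomial} is polynomial of degree $|B|$ in $s$ or in $e^s$. Lemma \ref{pressure} below shows that it has a real solution, that $\Lambda_B$ increases with $B$, and that $\Lambda$ is finite.

\subsection{The large deviation principle and its rate function}
The next two theorems are our main results.

\begin{theorem}\label{LDP}
Let $X$ be irreducible and let $\nu$ be any initial distribution. Then $J_t$ satisfies an LDP under $P_\nu$ if and only if either $\alpha\geq\kappa$, or
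\begin{equation}\label{regular}
\liminf_{t\to\infty}\frac1t\log P_\nu(|\tau_A-t|\leq\epsilon t)\geq-\alpha\qquad\text{for all $A$ and all }\epsilon>0.
\end{equation}
In that case, the rate function is $I_\theta$ with $\theta=\min\{\alpha,\kappa\}$. It is good and convex.
\end{theorem}

\begin{theorem}\label{formula}
Let $0\leq\theta\leq\kappa$. For every finitely supported $x\geq0$,
\begin{equation}\label{rate}
I_\theta(x)=\sup_{s>-\theta}\Big\{\sum_cx_c\sum_{i\in c}\log d_i(s)-s\Big\}-\sum_cx_c\log\gamma^c-h(x).
\end{equation}
For general $x\geq0$, $I_\theta(x)$ is the supremum, over neighborhoods $U$ of $x$, of the infimum of $I_\theta$ on the finitely supported vectors in $U$. If $x$ has a negative coordinate, then $I_\theta(x)=\infty$.
\end{theorem}

\begin{remark}
In discrete time, the supremum in \eqref{rate} equals $\theta(1-\sum_c|c|x_c)$ if $\sum_c|c|x_c\leq1$, and is infinite otherwise. Thus $\theta$ is the cost per unit of time not accounted for by the cycles. Affine terms of this kind are familiar for renewal processes \cite{LMZ}.
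\end{remark}

The proofs rest on five lemmas. For $z\in[0,\infty]^\C$, let $z^H$ be the product of the $z_c$ over the pieces of $H$, and let
\[
Z_V(z)=\sum_{H\in\Hp_V}z^H.
\]
Vectors indexed by a subfamily of $\C$ are extended by zero. Part (iii) of the first lemma is classical \cite{CF,SS}.

\begin{lemma}\label{sums}
(i) Let $B$ be connected, possibly infinite, and let $z_c>0$ for all cycles $c\subset B$. If $Z_i(z)<\infty$ for some $i\in B$, then $Z_A(z)<\infty$ for all $A\subset B$.

(ii) Let $u,y\in[0,\infty)^\C$ and $\delta=\sum_cy_cZ_c(u)$. Then
\[
Z_A(u+y)\leq Z_A(u)\sum_{k\geq0}\delta^k.
\]
Equality holds if $y$ is supported on one cycle $c$ and $A$ is its set of states.

(iii) Let $\F\subset\C_A$ and $z\in(0,\infty)^\F$. Then $Z_A(z)<\infty$ if and only if $z\in\mathcal{R}_\F$. In that case, $Z_A(z)=1/D_\F(z)$.
\end{lemma}

\begin{proof}
(i) If $i,j\in c$ and $H\in\Hp_j$, then $c$ is the only top of $Hc$. Hence $z_cZ_j(z)\leq Z_i(z)$. Every edge in $B$ lies on a cycle in $B$, so $Z_j(z)<\infty$ for all $j\in B$. Repeated use of \eqref{split} gives $Z_A\leq\prod_{j\in A}Z_j$.

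(ii) Expand $(u+y)^H$ by coloring each piece blue, with weight $u_c$, or red, with weight $y_c$. If there is a red piece, choose a minimal one by some fixed rule, and factor it out on the left together with all pieces below it. Repeating this, we obtain
\[
H=(H_1c_1)\cdots(H_kc_k)H_{k+1},
\]
where the $c_j$ are red, the $H_j$ are blue, $H_j\in\Hp_{c_j}$ for $j\leq k$, and $H_{k+1}\in\Hp_A$. The factors determine the colored heap, which proves the inequality.

In the special case, every such product lies in $\Hp_c$. Moreover, $H_1c\cdots H_jc$ consists exactly of the $j$-th red piece and the pieces below it. The factorization is then a bijection.

(iii) Here $Z_A(z)$ is the sum over all heaps with pieces in $\F$. The Cartier--Foata identity \cite{CF,Vi} states that this sum equals $1/D_\F(z)$ as a formal power series. If it converges, so do the sums for all $\G\subset\F$, and thus $D_\G(z)>0$.

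Conversely, let $z\in\mathcal{R}_\F$. For $0\leq v\leq1$,
\[
D_\F(vz)=\sum_{\G\subset\F}v^{|\G|}(1-v)^{|\F\setminus\G|}D_\G(z)>0.
\]
So the series $v\mapsto Z_A(vz)$ has nonnegative coefficients and no singularity in $[0,1]$. By Pringsheim's theorem, its radius of convergence exceeds $1$.
\end{proof}

We write $e^\lambda w(s)$ for the vector $(e^{\lambda_c}w_c(s))_{c\in\C}$. By Lemma \ref{bijection} and \eqref{weight},
\begin{equation}\label{closed}
Z_i(e^\lambda w(s))=\sum_{\omega\text{ from $i$ to $i$}}e^{\lambda\cdot N(\omega)}\hat\mu_\omega(s).
\end{equation}
Let $\Omega^B_t$ be the event that $X$ stays in $B$ during $[0,t]$.

\begin{lemma}\label{pressure}
(i) For finite connected $B$, the function $\Lambda_B$ is well defined, convex and smooth. It depends only on $(\lambda_c)_{c\in\C_B}$ and increases with $B$. For $b\in B$ and open $U\subset\R^\C$,
\begin{equation}\label{finitelower}
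\liminf_{t\to\infty}\frac1t\log P_b(J_t\in U,\ \Omega^B_t)\geq-\inf_U\Lambda_B^*.
\end{equation}

(ii) The function $\Lambda$ is finite and convex, and $\Lambda(\lambda)\leq0$ for $\lambda\leq0$. For every $A$,
\[
\Lambda(\lambda)=\inf\{s:Z_A(e^\lambda w(s))<\infty\}.
\]

(iii) If $\lambda$ is supported in $\C_A$ and $s>\Lambda(\lambda)$, then $\hat R_A(s)<\infty$. If $X$ is recurrent, then $\Lambda\geq-\kappa$.
\end{lemma}

\begin{proof}
(i) Until $X$ leaves $B$, its loop erasure is a Markov chain on the finite set of self-avoiding paths in $B$ starting at $b$. This killed chain is irreducible, since a return to $b$ erases the whole path. In its transition matrix or generator, multiply each entry that forms a cycle $c$ by $e^{\lambda_c}$, and call the result $M$. By the Perron--Frobenius theorem,
\[
\ell(\lambda)=\lim_{t\to\infty}\frac1t\log E_b[e^{\lambda\cdot N_t};\Omega^B_t]
\]
exists. It is the logarithm of the Perron eigenvalue of $M$ in discrete time, and the Perron eigenvalue itself in continuous time. It is convex, and it is smooth because the eigenvalue is simple. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied conditionally on $\Omega^B_t$, gives \eqref{finitelower} with $\ell$ in place of $\Lambda_B$.

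To identify $\ell$, let $z(s)$ be the restriction of $e^\lambda w(s)$ to $\C_B$. As in \eqref{closed}, $Z_b(z(s))$ is a sum over closed paths in $B$. Thus it is the diagonal entry at $(b)$ of
\[
\sum_{n\geq0}e^{-sn}M^n\qquad\text{or}\qquad(s+q_b)\int_0^\infty e^{-st}e^{tM}dt,
\]
the latter for $s>-q_b$. In continuous time, the Perron eigenvalue exceeds every diagonal entry of $M$, so $\ell>-\min_{i\in B}q_i$. In both cases, we conclude that
\begin{equation}\label{threshold}
Z_b(z(s))<\infty\quad\text{if and only if}\quad s>\ell.
\end{equation}
By Lemma \ref{sums}, $D_{\C_B}(z(s))=1/Z_B(z(s))>0$ for $s>\ell$. This quantity tends to $0$ as $s\downarrow\ell$, by monotone convergence. For $s\geq\ell$, the left side of \eqref{polynomial} equals $D_{\C_B}(z(s))\prod_{i\in B}d_i(s)$. Hence $\ell=\Lambda_B$. Monotonicity in $B$ follows from \eqref{threshold}.

(ii) The first assertions follow from \eqref{moment} and the limit formula for $\Lambda_B$. For the last one, Lemma \ref{sums}(i) allows us to take $A=\{i\}$. If $Z_i(e^\lambda w(s))<\infty$, then $s\geq\Lambda(\lambda)$ by \eqref{threshold}.

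For the converse, let $f(s)$ be the part of the sum \eqref{closed} coming from paths that end at their first return to $i$. The erasure starts afresh at each return, so $Z_i(e^\lambda w(s))=\sum_{k\geq0}f(s)^k$. The same holds for the sums $f_B(s)$ over paths in $B$. If $s>\Lambda(\lambda)$, then $f_B(s)<1$ for all finite connected $B\ni i$, and so $f(s)\leq1$. Hence $f(s')<1$ for all $s'>s$.

(iii) For $a,b\in A$, fix a path $\zeta$ from $b$ to $a$, with $k$ steps. Let $\omega$ run over the paths from $a$ that end at $b$ on their first return to $A$. The concatenation of $\omega$ and $\zeta$ forms at most $k+1$ cycles in $\C_A$. By \eqref{closed},
\[
\hat\mu_\zeta(s)\sum_\omega\hat\mu_\omega(s)\leq e^{(k+1)\|\lambda\|_\infty}Z_a(e^\lambda w(s))<\infty.
\]
Thus $\hat R_A(s)<\infty$. If $X$ is recurrent and $\Lambda(\lambda)<s<0$, this says that $E_ae^{-s\tau_A^+}<\infty$ for all $a\in A$. Therefore $-s\leq\kappa$.
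\end{proof}

\begin{lemma}\label{envelope}
For $\theta\in[0,\infty]$, $I_\theta$ is a good convex rate function that is infinite outside $[0,\infty)^\C$. It is the lower semicontinuous envelope of
\[
G_\theta(x)=\inf\{u\Lambda_B^*(x/u)+(1-u)\theta:\ B\text{ finite connected},\ 0<u\leq1\},
\]
and $I_\theta^*=\max\{\Lambda,-\theta\}$.
\end{lemma}

\begin{proof}
Taking $\lambda=-ve_c$ with $v\geq0$ shows that $I_\theta\geq0$, and that $I_\theta(x)=\infty$ if $x_c<0$. Taking $\lambda=e_c$ shows that $x_c$ is bounded on each level set. The level sets are closed, and hence compact.

The expression defining $G_\theta$ is nonnegative, jointly convex in $(u,x)$, and decreasing in $B$. The finite connected sets are directed by inclusion, so $G_\theta$ is convex. Moreover,
\[
G_\theta^*(\lambda)=\sup_{B,u}\{u\Lambda_B(\lambda)-(1-u)\theta\}=\max\{\Lambda(\lambda),-\theta\}.
\]
Thus $I_\theta=G_\theta^{**}$, and the Fenchel--Moreau theorem \cite[Lemma 4.5.8]{DZ} gives the remaining claims.
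\end{proof}

These lemmas suffice to compute the rate function. The point is that, by suppressing finitely many other cycles, we can make the rest of the chain harmless to a given finite family.

\begin{proof}[Proof of Theorem \ref{formula}]
The function $G_\theta$ is finite only at finitely supported vectors, and $I_\theta\leq G_\theta$. So the last two assertions follow from Lemma \ref{envelope}.

Let $x\geq0$ have finite support $\F$. By definition,
\begin{equation}\label{double}
I_\theta(x)=\sup\{\lambda\cdot x-s:\ s>-\theta,\ s>\Lambda(\lambda)\}.
\end{equation}
If $s>-\theta$ and $z=e^\lambda w(s)$, then
\begin{equation}\label{change}
\lambda\cdot x-s=\sum_{c\in\F}x_c\log z_c-\sum_{c\in\F}x_c\log w_c(s)-s.
\end{equation}
When $s>\Lambda(\lambda)$, the restriction of $z$ to $\F$ lies in $\mathcal{R}_\F$, by Lemmas \ref{pressure}(ii) and \ref{sums}(iii). The first sum in \eqref{change} is then at most $-h(x)$. This proves the inequality $\leq$ in \eqref{rate}.

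For the reverse inequality, fix $s>-\theta$ and $z^0\in\mathcal{R}_\F$. By \eqref{change}, it suffices to find $\lambda$ such that $\Lambda(\lambda)\leq s$ and $e^\lambda w(s)=z^0$ on $\F$. Using \eqref{kappa}, choose $A$ with $\F\subset\C_A$ and $\hat R_A(s)<\infty$. Let $u$ be the restriction of $w(s)$ to the cycles disjoint from $A$.

Fix $a\in A$. Consider the heaps $Hc$, where $c\ni a$, $H\in\Hp_c$, and no piece of $H$ meets $A$. They are distinct members of $\Hp_a$, and the corresponding closed paths return to $A$ at most $|A|$ times. Hence
\[
\sum_{c\ni a}w_c(s)Z_c(u)\leq\sum_{k=1}^{|A|}\hat R_A(s)^k<\infty.
\]
The cycles in $\F$ commute with those disjoint from $A$. Therefore $Z_A(z^0+u)=Z_A(z^0)<\infty$, and \eqref{split} gives $Z_c(z^0+u)\leq Z_A(z^0)Z_c(u)$. It follows that
\[
\sum_{c\in\mathcal{M}}w_c(s)Z_c(z^0+u)<\infty,\qquad\text{where }\mathcal{M}=\{c\notin\F:c\cap A\neq\emptyset\}.
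\]
We can thus choose $y\in(0,\infty)^{\mathcal{M}}$, equal to $w(s)$ in all but finitely many coordinates, with $\sum_cy_cZ_c(z^0+u)<1$. By Lemma \ref{sums}(ii), $Z_A(z^0+u+y)<\infty$.

The vector $z^0+u+y$ is strictly positive and differs from $w(s)$ in finitely many coordinates. So it has the form $e^\lambda w(s)$, and $\Lambda(\lambda)\leq s$ by Lemma \ref{pressure}(ii).
\end{proof}

The path traveled before $\tau_A$ affects which cycles are formed later, so the counts do not start afresh at $\tau_A$. The next lemma is a substitute for the missing renewal property.

\begin{lemma}\label{domination}
For each $A$, there are numbers $W_v(n)\geq0$, indexed by $v\geq0$ and $n\in\mathbb{Z}_+^{\C_A}$, such that
\begin{equation}\label{dom1}
P_\nu(N^A_t=n,\ \tau_A\leq t)\leq E_\nu[W_{t-\tau_A}(n);\ \tau_A\leq t].
\end{equation}
Moreover, if $\lambda$ is supported in $\C_A$ and $s>\max\{\Lambda(\lambda),-\kappa\}$, then for some $C<\infty$,
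\begin{equation}\label{dom2}
\sum_ne^{\lambda\cdot n}W_v(n)\leq Ce^{sv}\qquad\text{for all }v\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a path ending in $A$, with pair $(\eta,H)$. Factor $H=H_1H_2$ as in \eqref{split}, and let $\omega'$ be the path corresponding to $(\eta,H_2)$. Then $\omega'$ has the same endpoints as $\omega$. It visits each state of $A$ at most once, because none of its cycles meets $A$. The map $\omega\mapsto(H_1,\omega')$ is injective, and
\[
\mu_\omega=\mu_{H_1}*\mu_{\omega'},\qquad N^A(\omega)=N^A(H_1).
\]
Let $L$ be the law of $\tau_A$ under $P_\nu$, restricted to $[0,\infty)$. Cutting $\omega'$ at its visits to $A$, we see that the sum of $\nu(\omega'_0)\mu_{\omega'}$ over all possible $\omega'$ is at most $L*\sum_{k=0}^{|A|-1}R_A^{*k}$. Thus \eqref{last} gives \eqref{dom1} with
\[
W_v(n)=\sum_{\substack{H_1\in\Hp_A\\ N^A(H_1)=n}}\ \sum_{k=0}^{|A|-1}\ \sum_{a\in A}(\mu_{H_1}*R_A^{*k}*r_a)(v).
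\]

By Lemma \ref{pressure}, $Z_A(e^\lambda w(s))$ and $\hat R_A(s)$ are finite. We also have $r_a(v)\leq C'e^{sv}$ for some constant $C'$. This is trivial if $s\geq0$. If $s<0$, then $\kappa>0$, so the chain is recurrent and Markov's inequality gives $r_a(v)\leq\hat R_A(s)e^{sv}$. Hence \eqref{dom2} holds with $C=|A|\,C'Z_A(e^\lambda w(s))\sum_{k<|A|}\hat R_A(s)^k$.
\end{proof}

\begin{lemma}\label{lower}
Let $\theta=\min\{\alpha,\kappa\}$ and let $U$ be open. If $\alpha\geq\kappa$ or \eqref{regular} holds, then
\[
\liminf_{t\to\infty}\frac1t\log P_\nu(J_t\in U)\geq-\inf_UI_\theta.
\]
Without either assumption, the inequality holds with $\limsup$ in place of $\liminf$.
\end{lemma}

\begin{proof}
By Lemma \ref{envelope}, it suffices to prove the bound $-ug-(1-u)\theta$ whenever $x\in U$, $0<u\leq1$ and $g=\Lambda_B^*(x/u)<\infty$. If $X$ is recurrent and $\alpha\geq\kappa$, then $I_\theta=I_\infty$ by Lemma \ref{pressure}(iii), so only $u=1$ is needed.

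Enlarging $B$, we may assume that $\nu(B)>0$ and that, for some $\epsilon>0$, the set $U$ contains every $y$ with $\max_{c\in\C_B}|y_c-x_c|<2\epsilon$. Let
\[
\mathcal{E}_v=\Omega^B_v\cap\Big\{\max_{c\in\C_B}|J^c_v-x_c/u|<\epsilon\Big\}.
\]
By \eqref{finitelower}, $\min_{b\in B}P_b(\mathcal{E}_v)\geq e^{-gv-o(v)}$. This settles $u=1$. For $u<1$, two cases remain.

Suppose that $X$ is transient, so that $\theta=0$. There is $k$ such that, from any state of $B$, the embedded chain makes at most $k$ further visits to $B$ with probability at least $1/2$. If $\mathcal{E}_{ut}$ occurs and is followed by at most $k$ visits, then $J_t\in U$ for large $t$. This gives the bound $-ug$.

Suppose that $\alpha<\kappa$, so that $\theta=\alpha$. No cycle of $\C_B$ is formed up to time $\tau_B$, and the earlier part of the path lies outside $B$. As long as the chain then stays in $B$, it forms the same cycles as the chain restarted at $\tau_B$. Let $\epsilon'>0$ be small. If $|\tau_B-(1-u)t|\leq\epsilon't$ and the restarted chain realizes $\mathcal{E}_{t-\tau_B}$, then $J_t\in U$. By the strong Markov property,
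\[
P_\nu(J_t\in U)\geq P_\nu(|\tau_B-(1-u)t|\leq\epsilon't)\,e^{-(u+\epsilon')gt-o(t)}.
\]
Under \eqref{regular}, the desired bound follows by letting $t\to\infty$ and then $\epsilon'\to0$.

Finally, when $\alpha<\kappa$, condition \eqref{regular} always holds with $\limsup$ in place of $\liminf$. Otherwise, for some $A$ and some $a>\alpha$, we would have $P_\nu(n\leq\tau_A\leq n+1)\leq e^{-an}$ for all large $n$. Since $\tau_A<\infty$ almost surely, this contradicts the definition of $\alpha$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
\emph{Sufficiency.} In view of Lemmas \ref{envelope} and \ref{lower}, only the upper bound remains. Let $s>\max\{\Lambda(\lambda),-\theta\}$. Since $s>-\alpha$, we can choose $A$ such that $\lambda$ is supported in $\C_A$,
\[
E_\nu[e^{-s\tau_A};\tau_A<\infty]<\infty,\qquad\text{and}\qquad P_\nu(\tau_A>t)=O(e^{st}).
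\]
Lemma \ref{domination} gives
\[
E_\nu e^{\lambda\cdot N_t}\leq P_\nu(\tau_A>t)+CE_\nu[e^{s(t-\tau_A)};\tau_A\leq t]=O(e^{st}).
\]
Thus $\limsup t^{-1}\log E_\nu e^{\lambda\cdot N_t}\leq\max\{\Lambda(\lambda),-\theta\}$. This implies the upper bound with $I_\theta$ on compact sets \cite[Theorem 4.5.3]{DZ}.

Enumerate the cycles as $c_1,c_2,\dots$. By \eqref{moment}, for $t\geq1$ and $a>0$, the probability that $J_t$ lies outside the compact set $\prod_k[0,C(e_{c_k})+a+k]$ is at most $\sum_ke^{-(a+k)t}\leq e^{-at}$. This exponential tightness extends the upper bound to closed sets.

\medskip
\emph{Necessity.} Suppose that $\alpha<\kappa$ and that an LDP holds with some rate function $\tilde I$. We shall find a deviation that can be realized at the right cost only if $\tau_A$ is close to $t/2$ with sufficient probability. Note that $X$ is recurrent, so $\Lambda\geq-\kappa$.

\emph{Step 1: the lower bound holds with $I_\alpha$.} For any open $U\ni x$, the assumed upper bound and the last assertion of Lemma \ref{lower} give $\inf_{\bar U}\tilde I\leq I_\alpha(x)$. Shrinking $U$, we obtain $\tilde I\leq I_\alpha$.

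\emph{Step 2: the choice of the deviation.} Theorem \ref{formula} gives $I_\kappa(0)=\kappa$, which means that $\inf\Lambda=-\kappa$. Choose $\lambda^0$ with $\Lambda(\lambda^0)<-\alpha$, and fix a cycle $c$. For $s>\Lambda(\lambda^0)$, let
\[
\varphi(s)=e^{\lambda^0_c}w_c(s)\,Z_c(e^{\lambda^0}w(s)).
\]
This is a finite Laplace transform of a nonzero measure on $(0,\infty)$. Hence it is smooth, with $\varphi'<0$. By the equality case of Lemma \ref{sums}(ii), for $l>0$,
\[
Z_c(e^{\lambda^0+le_c}w(s))<\infty\quad\text{if and only if}\quad(e^l-1)\varphi(s)<1.
\]
So $l(s)=\log(1+1/\varphi(s))$ satisfies $\Lambda(\lambda^0+l(s)e_c)=s$ and $l'>0$. Put $\lambda^1=\lambda^0+l(-\alpha)e_c$ and $m=1/l'(-\alpha)>0$. Then
\begin{equation}\label{slope}
\Lambda(\lambda^1+\delta e_c)=-\alpha+m\delta+o(\delta)\qquad\text{as }\delta\to0.
\end{equation}

By the Hahn--Banach theorem, the finite convex function $\Lambda$ has a supporting linear functional at $\lambda^1$. Every linear functional on the finitely supported vectors is given by some $y\in\R^\C$, and \eqref{slope} forces $y_c=m$. Let $x=y/2$. For all $\lambda$,
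\[
\max\{\Lambda(\lambda),-\alpha\}\geq\tfrac12(\Lambda(\lambda)-\alpha)\geq-\alpha+(\lambda-\lambda^1)\cdot x.
\]
Thus $I_\alpha(x)\leq\lambda^1\cdot x+\alpha$. Applying Step 1 to small neighborhoods of $x$, we find that for every $\beta>0$,
\begin{equation}\label{tilted}
\liminf_{t\to\infty}\frac1t\log\Phi_t\geq-\alpha,\qquad\text{where }\Phi_t=E_\nu[e^{\lambda^1\cdot N_t};\ |J^c_t-m/2|<\beta].
\end{equation}

\emph{Step 3: the hitting time.} Fix $\epsilon\in(0,1/2)$. By \eqref{slope}, we can choose $\delta\in(0,1)$ such that
\[
\Lambda(\lambda^1\pm\delta e_c)<-\alpha\pm m\delta+\beta,\qquad\text{where }\beta=\epsilon m\delta/4.
\]
Take $A$ so large that $\C_A$ contains $c$ and the support of $\lambda^1$, and that $E_\nu e^{(\alpha-\beta)\tau_A}<\infty$. Since $\beta<m/2$, the event in \eqref{tilted} implies $\tau_A\leq t$. By \eqref{dom1},
\[
\Phi_t\leq E_\nu[k_t(t-\tau_A);\tau_A\leq t],\qquad\text{where }k_t(v)=\sum_{n:\,|n_c-mt/2|<\beta t}e^{\lambda^1\cdot n}W_v(n).
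\]
In the last sum, $1\leq\exp\{\pm\delta(n_c-mt/2)+\beta t\}$ for both signs. We apply \eqref{dom2} to $\lambda^1$ and to $\lambda^1\pm\delta e_c$. For $0\leq v\leq t$, this yields
\[
k_t(v)\leq Ce^{-\alpha v+\beta t},\qquad k_t(v)\leq Ce^{-\alpha v-m\delta|v-t/2|+2\beta t}.
\]
By the second bound, the event $|\tau_A-t/2|>\epsilon t$ contributes at most
\[
Ce^{-\alpha t-2\beta t}E_\nu[e^{\alpha\tau_A};\tau_A\leq t]=O(e^{-(\alpha+\beta)t}).
\]
This is negligible by \eqref{tilted}. Using the first bound on the complementary event, we obtain
\begin{equation}\label{window}
\liminf_{t\to\infty}\frac1t\log P_\nu(|\tau_A-t/2|\leq\epsilon t)\geq-\frac\alpha2-\epsilon\Big(\alpha+\frac m4\Big).
\end{equation}

Now let $A'$ be any finite nonempty set, and take $A\supset A'$ above. From every state of $A$, the chain reaches $A'$ within some fixed time with probability at least $1/2$. Hence the lower bound \eqref{window} also holds for $P_\nu(|\tau_{A'}-t/2|\leq2\epsilon t)$. This probability increases with $\epsilon$, so we may let $\epsilon\to0$ on the right side while keeping it fixed on the left. Replacing $t$ with $2t$ gives \eqref{regular}.
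\end{proof}

\begin{corollary}\label{usual}
The vector $J_t$ satisfies an LDP with the same rate function $I_\kappa$ in each of the following cases:

(i) $\nu$ has finite support;

(ii) $\nu$ is stationary;

(iii) $X$ is transient or null recurrent, and $\nu$ is arbitrary.
\end{corollary}

\begin{proof}
We check that $\alpha\geq\kappa$. In case (i), $\alpha=\infty$, and in case (iii), $\kappa=0$. In case (ii), we may assume that $\kappa>0$. The stationary distribution is then a linear combination of the occupation measures of the excursions from $A$ started at the states of $A$. Hence $E_\nu e^{a\tau_A}\leq C_A\sum_{i\in A}E_i[\tau_A^+e^{a\tau_A^+}]$. For $0<a<\kappa$, this is finite when $A$ is large.
\end{proof}

\begin{example}
In discrete time, let $\mathbb{S}=\{0,1,\dots\}$, $p_{0k}=2^{-k-1}$ for $k\geq0$, and $p_{k,k-1}=1$ for $k\geq1$. Then $\kappa=\log2$.

If $\nu(k)$ is proportional to $e^{-ak}$ with $0<a<\log2$, then $\alpha=a$ and \eqref{regular} holds. The LDP holds with a rate function different from $I_\kappa$, since $I_a(0)=a$.

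If $\nu(4^k)=2^{-k}$ for $k\geq1$, then $\alpha=0$, and \eqref{regular} fails for $A=\{0\}$ and $\epsilon=1/4$ along $t=2\cdot4^k$. So there is no LDP, although every cycle passes through $0$.
\end{example}

\begin{remark}
The product topology cannot in general be replaced by the $\ell^1$ topology. For simple random walk on $\mathbb{Z}$, each $J^c_t$ tends to $0$, while $\sum_cJ^c_t\to1/2$. Thus $J_t$ does not concentrate near any compact subset of $\ell^1$, and no LDP with a good rate function holds there.
\end{remark}

\subsection{Symmetries of the circulation fluctuations}
A permutation $\sigma$ of $\C$ acts on vectors by $(\sigma x)_{\sigma c}=x_c$. We call it a \emph{symmetry} of $I_\theta$ if there are constants $b_c$ such that
\begin{equation}\label{sym}
I_\theta(\sigma x)=I_\theta(x)+\sum_cb_cx_c\qquad\text{for all finitely supported }x\geq0.
\end{equation}

\begin{theorem}\label{symmetry}
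Let $0\leq\theta\leq\kappa$.

(i) For $x\geq0$ and $c$ in the similarity class $\K$, let $\bar x_c=\pi_c\sum_{c'\in\K}x_{c'}$. Then
\[
I_\theta(x)=I_\theta(\bar x)+\sum_\K\Big(\sum_{c\in\K}x_c\log\frac{x_c}{\bar x_c}\Big),
\]
where terms with $x_c=0$ are zero.

(ii) A permutation $\sigma$ is a symmetry of $I_\theta$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $c$ and $c'$ intersect exactly when $\sigma c$ and $\sigma c'$ intersect;
\item[(b)] $c$ and $\sigma c$ have the same length in discrete time, or the same multiset of exit rates in continuous time.
\end{itemize}
In that case, $b_c=\log(\gamma^c/\gamma^{\sigma c})$. If $\sigma$ moves only finitely many cycles, then \eqref{sym} holds for all $x$.
\end{theorem}

\begin{remark}
Every permutation within similarity classes satisfies (a) and (b). In continuous time with distinct exit rates, (b) shows that there are no other symmetries. In discrete time, every automorphism of the transition graph gives a symmetry, whatever the transition probabilities are.
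\end{remark}

\begin{proof}
(i) A family of disjoint cycles has at most one member in each class. By \eqref{polynomial}, $\Lambda(\lambda)$ therefore depends only on the numbers $l_\K=\log\sum_{c\in\K}\pi_ce^{\lambda_c}$. Write $\lambda_c=l_\K+\log(\pi'_c/\pi_c)$. Here $l$ is an arbitrary finitely supported vector. On each class, $\pi'$ is an arbitrary strictly positive probability vector, equal to $\pi$ on all but finitely many classes.

The supremum defining $I_\theta(x)$ splits into a supremum over $l$ and one over $\pi'$. The first depends only on the class totals of $x$. By Gibbs' inequality, the second is the double sum in the statement. Since $\bar x$ has the same class totals and its double sum vanishes, the first supremum is $I_\theta(\bar x)$.

(ii) Condition (a) gives $h(\sigma x)=h(x)$, and (b) says that $\prod_{i\in c}d_i=\prod_{i\in\sigma c}d_i$. So \eqref{rate} gives \eqref{sym} with the stated $b_c$. If $\sigma$ moves finitely many cycles, the linear term is continuous, and Theorem \ref{formula} extends \eqref{sym} to all $x$.

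Conversely, assume \eqref{sym}. Let $\phi_c=-\log w_c$, which is concave with positive derivative on $(-\theta,\infty)$. For $u>0$ we have $h(ue_c)=0$, so $I_\theta(ue_c)=\sup_{s>-\theta}\{u\phi_c(s)-s\}$. Hence
\[
\phi_c(s)=\min_{u>0}\frac{I_\theta(ue_c)+s}{u},\qquad s>-\theta,
\]
the minimum being attained at $u=1/\phi_c'(s)$. Thus \eqref{sym} implies $\phi_{\sigma c}=\phi_c+b_c$. The functions $\prod_{i\in c}d_i$ and $\prod_{i\in\sigma c}d_i$ are therefore proportional. They are monic polynomials in $s$ or in $e^s$, so they are equal. This proves (b) and identifies $b_c$.

It now follows from \eqref{rate} that $h(\sigma x)=h(x)$ whenever $I_\theta(x)<\infty$. For $c\neq c'$, take $x=u(e_c+e_{c'})$ with $1/u=\phi_c'(1)+\phi_{c'}'(1)$. The supremum in \eqref{rate} is attained at $s=1$, so $I_\theta(x)<\infty$. Moreover, $h(x)=2u\log2$ if $c$ and $c'$ intersect, and $h(x)=0$ otherwise. This proves (a).
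\end{proof}

The following consequence contains Theorems 5 and 6 of \cite{JJQ}.

\begin{corollary}\label{finitefamily}
Suppose that $\alpha\geq\kappa$ or that \eqref{regular} holds, and let $\theta=\min\{\alpha,\kappa\}$. For every finite family $\F$, the vector $(J^c_t)_{c\in\F}$ satisfies an LDP with the good convex rate function
\[
I^\F(x)=\sup_{\lambda\in\R^\F}\big\{\lambda\cdot x-\max\{\Lambda(\lambda),-\theta\}\big\}.
\]
If $\sigma$ exchanges two similar cycles $c,c'\in\F$, then
\[
I^\F(x)=I^\F(\sigma x)-(x_c-x_{c'})\log\frac{\gamma^c}{\gamma^{c'}}.
\]
\end{corollary}

\begin{proof}
By the contraction principle, the rate function is $\inf\{I_\theta(y):y|_\F=x\}$, which is good and convex. By Lemma \ref{envelope}, its transform is the restriction of $\max\{\Lambda,-\theta\}$ to $\R^\F$. This gives the formula. The symmetry follows from Theorem \ref{symmetry}(ii).
\end{proof}

\section{Applications in natural sciences}

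\subsection{Fluctuation theorems in nonequilibrium statistical physics}
Let $c-$ be the reversal of $c$. When $c-\in\C$, the empirical net circulation and the affinity of $c$ are
\[
K^c_t=J^c_t-J^{c-}_t,\qquad\rho^c=\log\frac{\gamma^c}{\gamma^{c-}}.
\]
The Gallavotti--Cohen symmetry holds for each cycle separately, wherever the cycles lie in the network. By Corollary \ref{usual}, this applies in particular to every steady state.

\begin{corollary}
Let $c_1,c_1-,\dots,c_r,c_r-$ be distinct members of $\C$, and let $K_t=(K^{c_1}_t,\dots,K^{c_r}_t)$. Let $x^{(k)}$ denote $x\in\R^r$ with the sign of its $k$-th coordinate reversed. For every $\nu$ and $t>0$,
\[
P_\nu(K_t=x)=e^{t\rho^{c_k}x_k}P_\nu(K_t=x^{(k)}).
\]
If $\alpha\geq\kappa$ or \eqref{regular} holds, then $K_t$ satisfies an LDP with a good rate function $I_K$, and
\[
I_K(x)=I_K(x^{(k)})-\rho^{c_k}x_k.
\]
\end{corollary}

\begin{proof}
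By Theorem \ref{multinomial}, exchanging the values $n$ and $n'$ of the counts of $c_k$ and $c_k-$ divides the joint probability of the $2r$ counts by $e^{(n-n')\rho^{c_k}}$. Summation gives the first identity. The rest follows from Corollary \ref{finitefamily} by contraction.
\end{proof}

\subsection{Explicit rate functions in biochemistry}
The heap entropy has a closed form when the intersection graph of the cycles is chordal. This reflects the known product formula for the coefficients of $1/D_\F$ in that case \cite{RV}. Let
\[
\chi(u,v)=(u+v)\log(u+v)-u\log u-v\log v.
\]

\begin{lemma}\label{chordal}
Suppose that the support $\F$ of $x\geq0$ can be listed as $c_1,\dots,c_r$ so that, for each $k$, the earlier cycles that meet $c_k$ also meet one another. Let $m_k$ be the sum of $x_c$ over these earlier cycles. Then $h(x)=\sum_k\chi(x_{c_k},m_k)$.
\end{lemma}

\begin{proof}
Let $\F'=\F\setminus\{c_r\}$, and let $v=z_{c_r}\in(0,1)$. For $c\in\F'$, put $z'_c=z_c/(1-v)$ if $c$ meets $c_r$, and $z'_c=z_c$ otherwise. A family of disjoint cycles in $\F'$ contains at most one cycle meeting $c_r$. Hence $D_{\G\cup\{c_r\}}(z)=(1-v)D_\G(z')$ for all $\G\subset\F'$.

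By Lemma \ref{sums}(iii), decreasing positive coordinates preserves membership in $\mathcal{R}_{\F'}$. It follows that $z\in\mathcal{R}_\F$ if and only if $z'\in\mathcal{R}_{\F'}$. Therefore
\[
h(x)=h(x|_{\F'})+\inf_{0<v<1}\{-x_{c_r}\log v-m_r\log(1-v)\}=h(x|_{\F'})+\chi(x_{c_r},m_r),
\]
and induction completes the proof.
\end{proof}

Consider the enzyme with $n$ competing substrates discussed in \cite[Section 7.2]{JJQ}. Its states are $E$ and $ES_k,EP_k$ for $1\leq k\leq n$, and its transitions are
\[
E\rightleftharpoons ES_k\rightleftharpoons EP_k\rightleftharpoons E.
\]
Each substrate contributes four cycles through $E$: the two orientations of its triangle, and the binding cycles $(E,ES_k)$ and $(E,EP_k)$. It also contributes the isomerization cycle $a_k=(ES_k,EP_k)$, which avoids $E$. Thus the cycles have no common state, and for $n\geq2$ the network is not a ring.

For $x\geq0$, let $x(i)=\sum_{c\ni i}x_c$, and let $m_k$ be the sum of $x_c$ over the four cycles of the $k$-th substrate that pass through $E$. Lemma \ref{chordal} applies if we list the cycles through $E$ first. By Theorems \ref{LDP} and \ref{formula}, the joint rate function of all $5n$ empirical circulations, under any initial distribution, is
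\[
I(x)=\sup_{s>-\min_iq_i}\Big\{\sum_ix(i)\log(s+q_i)-s\Big\}-\sum_cx_c\log\gamma^c+\sum_{c\ni E}x_c\log\frac{x_c}{x(E)}-\sum_{k=1}^n\chi(x_{a_k},m_k).
\]

{\small
\begin{thebibliography}{99}

\bibitem{QQ} M.-P. Qian and M. Qian. Circulation for recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 59:203--210, 1982.

\bibitem{JQQ} D.-Q. Jiang, M. Qian, and M.-P. Qian. \emph{Mathematical Theory of Nonequilibrium Steady States}. Lecture Notes in Math. 1833, Springer, 2004.

\bibitem{WJ} B. Wu and C. Jia. Circulation theory for Markov processes and its applications (in Chinese). \emph{Sci. Sin. Math.}, 55:1475--1504, 2025.

\bibitem{JJQ} C. Jia, D.-Q. Jiang, and M.-P. Qian. Cycle symmetries and circulation fluctuations for discrete-time and continuous-time Markov chains. \emph{Ann. Appl. Probab.}, 26:2454--2493, 2016. Numbering refers to arXiv:1407.1263.

\bibitem{QX} H. Qian and X. S. Xie. Generalized Haldane equation and fluctuation theorem in the steady-state cycle kinetics of single enzymes. \emph{Phys. Rev. E}, 74:010902, 2006.

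\bibitem{Ge} H. Ge. Waiting cycle times and generalized Haldane equality in the steady-state cycle kinetics of single enzymes. \emph{J. Phys. Chem. B}, 112:61--70, 2008.

\bibitem{JWJ} Y. Jiang, B. Wu, and C. Jia. Large deviations and fluctuation theorems for cycle currents defined in the loop-erased and spanning tree manners: a comparative study. \emph{Phys. Rev. Research}, 5:013207, 2023. arXiv:2204.01948.

\bibitem{PFE} M. Polettini, G. Falasco, and M. Esposito. Tight uncertainty relations for cycle currents. \emph{Phys. Rev. E}, 106:064121, 2022. arXiv:2106.00425.

\bibitem{PGJ} P. Pietzonka, J. Guioth, and R. L. Jack. Cycle counts and affinities in stochastic models of nonequilibrium systems. \emph{Phys. Rev. E}, 104:064137, 2021. arXiv:2107.14119.

\bibitem{BFG} L. Bertini, A. Faggionato, and D. Gabrielli. Large deviations of the empirical flow for continuous time Markov chains. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:867--900, 2015.

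\bibitem{JJW} C. Jia, D.-Q. Jiang, and B. Wu. Large deviations for the empirical measure and empirical flow of Markov renewal processes with a countable state space. arXiv:2210.14454.

\bibitem{Sh} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica}, 5:241--245, 1985.

\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{Vi} G. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, pages 321--350. Springer, 1986.

\bibitem{He} T. Helmuth. Loop-weighted walk. \emph{Ann. Inst. Henri Poincar\'e D}, 3:55--119, 2016. arXiv:1410.3119.

\bibitem{dAN} A. de Acosta and P. Ney. Large deviation lower bounds for arbitrary additive functionals of a Markov chain. \emph{Ann. Probab.}, 26:1660--1682, 1998.

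\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.}, 118:1151--1261, 2005.

\bibitem{LMZ} R. Lefevere, M. Mariani, and L. Zambotti. Large deviations for renewal processes. \emph{Stochastic Process. Appl.}, 121:2243--2271, 2011.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{RV} D. Radchenko and F. Rodriguez Villegas. Independence polynomials and hypergeometric series. \emph{Bull. London Math. Soc.}, 53:1834--1848, 2021.

\end{thebibliography}}

\end{document}
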